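\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\lax}{\mathbf L}
\newcommand{\mma}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\title{Integrable maps from branched continued fractions\\ and the Bogoyavlensky lattices}
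\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hone, Roberts and Vanhaecke used Stieltjes continued fractions on hyperelliptic curves to construct the Volterra maps, and proved that these maps are algebraically completely integrable. We show that they are the case $p=1$ of a two-parameter family. For all $p\geqslant1$ and $k\geqslant2$, a branched Stieltjes fraction defines a birational Poisson map of an affine space, equivalent to an explicit scalar recurrence of order $2g$, where $g=p(k-1)$. Each of these maps is algebraically completely integrable. Its generic spectral curve has genus $g$, and is not hyperelliptic when $p\geqslant2$ and $k\geqslant3$. The level sets are Jacobians minus $2p+1$ translates of the theta divisor, and this description extends to singular curves by means of compactified Jacobians. The solutions are given by block Hankel determinants, and the tau functions have the Laurent property over the integers. One of the commuting flows turns each generic orbit into a meromorphic solution of the Bogoyavlensky lattice.
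\end{abstract}

\section{Introduction}

Liouville's theorem on integrable Hamiltonian flows has a counterpart for symplectic maps: a map with enough first integrals in involution acts by translations on its compact regular level sets \cite{Ves}. In the plane the standard examples are the QRT maps \cite{QRT}, which are translations on elliptic curves. One would like equally explicit examples in higher dimension, preferably given by a single scalar recurrence. Candidates can be produced by reducing integrable lattices, but it is harder to prove that they are Liouville integrable and to identify their level sets.

Hone, Roberts and Vanhaecke \cite{HRV} did this for the map (P.iv), one of the four-dimensional maps found by Gubbiotti, Joshi, Tran and Viallet \cite{GJTV}. They placed it in a sequence of \emph{Volterra maps} $\cV_g$, generated by Stieltjes fractions (S-fractions) on hyperelliptic curves of genus $g$. Their main theorem says that $\cV_g$ is algebraically completely integrable (a.c.i.), with generic level set a Jacobian minus three translates of the theta divisor. They also obtained Hankel determinant solutions, solutions of the Volterra lattice, and the Laurent property for the tau functions of (P.iv).

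Several papers have built on this. Two further maps from \cite{GJTV} were related to $\cV_2$ in \cite{HRVZ}. Svinin wrote $\cV_g$ as an explicit recurrence for every $g$ \cite{Sv25}, and proved the Laurent property for a family of recurrences that embeds in $\cV_g$ \cite{Sv26a,Sv26b}. Chang and Liu studied Hankel determinants for hyperelliptic functions and bilateral Somos sequences \cite{CL}. All of this work stays with hyperelliptic curves and $2\times2$ Lax matrices. Here we extend the theory of \cite{HRV} to Lax matrices of any size.

\subsection{A two-parameter family of recurrences}

Fix integers $p\geqslant1$ and $k\geqslant2$, and put
$$N=p+1,\qquad g=p(k-1).$$
For a sequence $(w_n)_{n\in\Z}$, set $S_0(n)=1$ and
$$S_m(n)=\sum w_{i_1}\cdots w_{i_m},$$
where the sum is over the finitely many integer sequences such that $i_{s+1}\leqslant i_s+p$ for $0\leqslant s\leqslant m$, with $i_0=i_{m+1}=n$. Our subject is the recurrence
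\begin{equation}\label{rec}
w_n\big(S_{k-1}(n)+b_1S_{k-2}(n)+\dots+b_{k-1}S_0(n)\big)+a=0,
\end{equation}
with parameters $a,b_1,\dots,b_{k-1}$. It involves $w_{n-g},\dots,w_{n+g}$ and is linear in each of the two extreme terms, so it defines a birational map in dimension $2g$. The case $(p,k)=(1,3)$ is (P.iv), while for $k=2$ one gets
\begin{equation}\label{k2}
w_{n-p}+w_{n-p+1}+\dots+w_{n+p}+b_1+\frac{a}{w_n}=0 .
\end{equation}
The role of the Volterra lattice is now played by the Bogoyavlensky lattice \cite{Nar,Itoh,Bog},
\begin{equation}\label{bog}
\frac{\rd w_n}{\rd t}=w_n\sum_{j=1}^p(w_{n+j}-w_{n-j}).
\end{equation}

We do not claim the recurrences themselves as new. Svinin derived non-autonomous equations of this shape as a generalization of the discrete Painlev\'e I hierarchy \cite{Sv05}, and used sums like $S_m(n)$ to write down reductions of \eqref{bog} \cite{Sv09}. To our knowledge, however, neither Liouville integrability nor the Laurent property had been proved for \eqref{rec} with $p\geqslant2$.

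\subsection{Outline of the paper}

In Section 2 we construct an affine space $M_{p,k}$ of $N\times N$ Lax matrices, of dimension $2g+k$, and a birational map $\cB_{p,k}$ of this space, which we call the \emph{Bogoyavlensky map}. For $p=1$ it is the Volterra map: $\cB_{1,g+1}=\cV_g$. We show that $\cB_{p,k}$ is equivalent to \eqref{rec} (Theorem \ref{thm:rec}), that it is solved by block Hankel determinants (Theorem \ref{thm:hankel}), and that its tau functions have the Laurent property (Theorem \ref{thm:laurent}).

Section 3 contains the main result, Theorem \ref{thm:main}: every $\cB_{p,k}$ is a discrete a.c.i.\ system, in the following sense.

\begin{definition}[\cite{HRV}]\label{def:aci}
Let $\C^n$ carry a rational Poisson structure of rank $2r$. A birational Poisson map of $\C^n$ is a \emph{discrete a.c.i.\ system} if it has $n-r$ independent invariants in involution, whose generic common level set is an affine part of an Abelian variety on which the map is a translation.
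\end{definition}

In fact we describe every level set whose spectral curve is smooth at two marked points, whatever its other singularities. We also extend the map to an automorphism of a projective family containing all these level sets. Even for $p=1$ this goes beyond \cite{HRV}, where the curve is assumed to be smooth. Section 4 treats the continuous flows and the lattice \eqref{bog}, and Section 5 lists what remains open.

Our tools have a long history. Vector continued fractions and their moment determinants were applied to the semi-infinite Bogoyavlensky lattice in \cite{Sor,AKV}, and their description by lattice paths is developed in \cite{PSZ}. Lax matrices built from rank one perturbations go back to Moser and to \cite{AHP}. Lemma \ref{lem:ham} and Proposition \ref{prp:linear} adapt the Adler--Kostant--Symes and factorization arguments \cite{RSTS}. The passage from matrices to sheaves follows \cite{vMM,Bea}; it was applied to the periodic Bogoyavlensky lattice in \cite{Ino}, and to a singular fiber of the Mumford system in \cite{IVY}. For algebro-geometric solutions of extended Volterra lattices, see \cite{JGLW}. Polynomial tau functions for Darboux transformations of a similar kind appear in \cite{NY}. Finally, the idea of deducing the Laurent property from an integral recursion for the moments is taken from \cite{HRV}.

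The new ingredient is the phase space. For $p\geqslant2$, bounds on the degrees of the entries no longer single out the right Lax matrices. We impose a rank one condition to order $x^k$, and show that it cuts out an affine space with global Darboux coordinates.

\section{Branched S-fractions and Bogoyavlensky maps}

Rows and columns are numbered from $0$ to $p$, and $E_{ij}$ are the matrix units. We write $\one$ for the column $(1,\dots,1)^T$, $e$ for the row $(1,0,\dots,0)$, and $[x^m]$ for the coefficient of $x^m$. The algebra of matrices over $\C((x))$ is graded by giving $x^mE_{ij}$ the \emph{grade} $Nm+i-j$. Subscripts, as in $A_{>0}$, select the terms with the indicated grades. Let $\fn$ be the space of matrices having only terms of positive grade. These are the power series whose value at $x=0$ is strictly lower triangular.

We define $M_{p,k}$ to be the set of polynomial matrices $\lax(x)$, with all terms of grade less than $Nk$, that can be written as
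\begin{equation}\label{def}
\lax+ax^kI=uv+x^kR,\qquad a\in\C,\quad R\in\fn .
\end{equation}
Here $u$ is a column and $v$ is a row, with entries $u_j=\sum_m u_{j,m}x^m$ and $v_j=\sum_m v_{j,m}x^m$ in $\C[[x]]$, subject to
$$u_0=1,\qquad u(0)=\one,\qquad v(0)=e .$$
Equivalently,
\begin{equation}\label{def2}
\lax=(uv)_{<Nk},\qquad [x^k]\,u_iv_i=a\quad(0\leqslant i\leqslant p).
\end{equation}
Putting $b(x)=\tr\lax=1+b_1x+\dots+b_{k-1}x^{k-1}$, we have
\begin{equation}\label{vu}
vu\equiv b(x)+Nax^k \pmod{x^{k+1}}.
\end{equation}

The top row of $\lax$ gives $v_0$ modulo $x^k$ and the other $v_j$ modulo $x^{k+1}$. Its first column gives $uv_0$ modulo $x^k$. Hence the $2g+k$ quantities
\begin{equation}\label{coords}
u_{j,m},\ v_{j,m}\quad(1\leqslant j\leqslant p,\ 1\leqslant m\leqslant k-1),\qquad b_1,\dots,b_{k-1},\ a
\end{equation}
are polynomial functions of $\lax$. Conversely, they may be chosen freely. The second condition in \eqref{def2} then fixes $v_{j,k}$ for $j\geqslant1$, equation \eqref{vu} fixes $v_0$ modulo $x^{k+1}$, and $\lax$ depends on nothing else. Thus $M_{p,k}\cong\C^{2g+k}$, and the coefficients of $\lax$ are polynomials over $\Z$ in the coordinates \eqref{coords}. The subspaces $\C^{2g}$ on which $a$ and $b$ are fixed will be called \emph{leaves}.

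\begin{lem}\label{lem:eig}
In \eqref{def} one may take $u$ and $v$ to be the right and left eigenvectors of $\lax+ax^kI$ for the eigenvalue $\kappa\in1+x\C[[x]]$, normalized by $u_0=1$ and $vu=\kappa$. For this choice, $Ru=0$ and $vR=0$, and every $u_{j,m}$ is a polynomial over $\Z$ in the coordinates \eqref{coords}.
\end{lem}

\begin{proof}
The matrix $\lax(0)=\one e$ has $1$ as a simple eigenvalue. By Hensel's lemma, $\kappa$ and the normalized eigenvectors $U,V$ exist as power series, with $U(0)=\one$ and $V(0)=e$.

Start from any decomposition \eqref{def}, and read all congruences modulo $x^{k+1}$. The top row of $R(0)$ vanishes, so the top entry of $\kappa U=(vU)u+x^kRU$ gives $\kappa\equiv vU$. Hence $U=u+x^kr$, where $r$ is a power series with $r_0=0$. It follows that $Vu\equiv VU=\kappa$, and then $\kappa V=(Vu)v+x^kVR$ gives $V\equiv v$. Therefore $UV-uv\equiv x^kr(0)e$, which lies in $x^k\fn$, so $(U,V)$ may replace $(u,v)$. The new $R$ annihilates both vectors because $VU=\kappa$.

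Finally, put $\lax'=\lax-\one e$. Eliminating the eigenvalue from the eigenvector equation leaves
\begin{equation}\label{moments}
u_j=1+(\lax'u)_j-(\lax'u)_0\,u_j .
\end{equation}
As $x$ divides $\lax'$, this determines the $u_{j,m}$ recursively, without any division.
\end{proof}

From now on $u$, $v$ and $R$ are chosen as in the lemma. Note that $\kappa\equiv b$ modulo $x^k$, and that $\Pi=uv/\kappa$ is the spectral projector of $\lax$ for the eigenvalue $\eta=\kappa-ax^k$.

\subsection{Lax equation and invariants}

The Bogoyavlensky map $\cB_{p,k}:\lax\mapsto\tilde\lax$ is defined by the discrete Lax equation
\begin{equation}\label{dlax}
\lax\mma=\mma\tilde\lax,\qquad \mma=E_{00}-wxE_{0p}+\sum_{j=1}^pE_{j,j-1},\qquad w=u_{1,1}.
\end{equation}

\begin{propn}\label{prp:map}
If $w\neq0$, then $\tilde\lax$ lies in $M_{p,k}$, on the same leaf as $\lax$. Its eigenvectors are
\begin{equation}\label{tilde}
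\tilde u=\frac1{u_1}\Big(u_1,\dots,u_p,\frac{u_1-1}{wx}\Big)^T,\qquad
\tilde v=u_1\,(v_0+v_1,v_2,\dots,v_p,-wxv_0).
\end{equation}
The map $\cB_{p,k}$ is birational on $M_{p,k}$ and on each leaf.
\end{propn}

\begin{proof}
The matrix $\mma^{-1}$ sends a column $(c_0,\dots,c_p)^T$ to $(c_1,\dots,c_p,(c_1-c_0)/(wx))^T$. The terms of $\mma$ have grades $0$ and $1$, and those of $\mma^{-1}$ have grades $-1$ and $-2$. So all terms of $\tilde\lax$ have grade less than $Nk$. Conjugating \eqref{def} gives
$$\tilde\lax+ax^kI=\tilde u\tilde v+x^k\tilde R,\qquad \tilde u=\mma^{-1}u/u_1,\quad \tilde v=u_1v\mma,\quad \tilde R=\mma^{-1}R\mma .$$
These vectors are \eqref{tilde}. They satisfy $\tilde u_0=1$ and $\tilde v(0)=e$, and the choice of $w$ gives $\tilde u(0)=\one$.

It remains to check that $\tilde R\in\fn$. Rows $0$ and $1$ of $R(0)$ vanish, because $R(0)$ is strictly lower triangular and $R(0)\one=0$. Hence $\mma^{-1}R$ is a power series. At $x=0$ its row $0$ vanishes, and its row $i$ is supported in columns $0,\dots,i$. For $i\geqslant1$, right multiplication by $\mma(0)$ moves this support into columns $0,\dots,i-1$, as required.

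The value of $a$ and the trace are unchanged. Since $w=-\tilde v_{p,1}$, the matrix $\lax=\mma\tilde\lax\mma^{-1}$ is a rational function of $\tilde\lax$, which proves birationality.
\end{proof}

To find the invariants, put $z=1/x$ and $Y=x^{-k}\lax$. All terms of $Y$ have negative grade. In other words, $Y$ is a polynomial in $z$ whose constant term is strictly upper triangular.

\begin{propn}\label{prp:char}
The polynomial $F(z,y)=\det(yI-Y)$ is invariant under $\cB_{p,k}$, and has the form
\begin{equation}\label{F}
F=y^{p+1}-z^k(y+a)^p-\sum_{j=1}^{k-1}b_{k-j}\,y^pz^j+\sum_{i=0}^{p-1}\sum_{j=1}^{k-1}H_{ij}\,y^iz^j .
\end{equation}
\end{propn}

\begin{proof}
Invariance is clear from \eqref{dlax}. We have $F(0,y)=y^{p+1}$, and the coefficient of $y^p$ is $-z^kb(1/z)$. With $A=(y+a)I-R$, equation \eqref{def} gives
$$F=\det(A-z^kuv)=\det A-z^k\,v\adj(A)\,u .$$
Here $A$, $u$ and $v$ are power series in $x$, and $A(0)$ is lower triangular with diagonal entries $y+a$. So $F$ has degree $k$ in $z$, with leading coefficient $-e\adj(A(0))\one=-(y+a)^p$.
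\end{proof}

Let $\cF\cong\C^{g+k}$ be the space of all polynomials \eqref{F}, with coordinates $a$, $b_j$, $H_{ij}$. We call $\mu:M_{p,k}\to\cF$, $\lax\mapsto F$, the \emph{momentum map}.

\begin{exa}\label{exa:volterra}
Let $p=1$ and $k=g+1$. Then
$$2\lax-bI=\begin{pmatrix}\mathcal P&\mathcal R\\ \mathcal Q&-\mathcal P\end{pmatrix},$$
where $\mathcal P,\mathcal Q,\mathcal R$ have degrees at most $g,g,g+1$ and take the values $1,2,0$ at $x=0$. Conversely, given such a triple, let $b$ be the truncation of $\sqrt{\mathcal P^2+\mathcal Q\mathcal R}$ modulo $x^k$. Then $\det\lax\equiv0$ modulo $x^k$, so \eqref{def2} holds with $u_1=\lax_{10}/\lax_{00}$ and $v_1=\lax_{01}$. This identifies $M_{1,g+1}$ with the phase space $M_g$ of \cite{HRV}, and \eqref{dlax} with the Lax equation that defines $\cV_g$.
\end{exa}

\subsection{Branched continued fractions and the scalar recurrence}

For $n\in\Z$, let $u^{(n)}$ and $v^{(n)}$ be the eigenvectors of the $n$th iterate of $\lax$. Their coefficients are rational functions on $M_{p,k}$. Put $w_{n+1}=u^{(n)}_{1,1}$ and $f_{n+1}=u_1^{(n)}$. The first formula in \eqref{tilde} says that
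\begin{equation}\label{bcf}
u_j^{(n)}=f_{n+1}\cdots f_{n+j},\qquad f_n=\frac1{1-xw_nf_{n+1}\cdots f_{n+p}} .
\end{equation}
Iterating the second equation expands $u_1=f_1$ as a branched S-fraction, and $\cB_{p,k}$ shifts its coefficients $w_n$ by one place. For $p=1$, the series $1/f_1$ is the S-fraction of \cite{HRV}. We define $\phi_n$ for $n\in\Z$ by $\phi_0=1$ and $\phi_n=f_n\phi_{n-1}$, so that $u_j^{(n)}=\phi_{n+j}/\phi_n$.

Consider paths on $\Z$ made of \emph{falls} $i\to i-1$, of weight $1$, and \emph{rises} $i\to i+p$, of weight $xw_i$. Let $G(i,j)$ be the total weight of all paths from $i$ to $j$. Such a path is determined by the levels $i_1,\dots,i_m$ at which its rises start. For $m\geqslant1$ these are subject only to
\begin{equation}\label{levels}
i_1\leqslant i,\qquad i_{s+1}\leqslant i_s+p,\qquad j\leqslant i_m+p .
\end{equation}
In particular, $G(n+p,n)=\sum_mS_m(n)x^m$.

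\begin{lem}\label{lem:paths}
For $i\geqslant j$, the ratio $\phi_i/\phi_j$ is the total weight of the paths from $i$ that stop on first reaching $j$. Moreover,
\begin{equation}\label{vpaths}
v_j^{(n)}=-\kappa\,xw_{n+j-p}\,G(n,n+j-p)\qquad(1\leqslant j\leqslant p).
\end{equation}
\end{lem}

\begin{proof}
The equations $f_n=1+xw_nf_n\cdots f_{n+p}$ determine the series $f_n$ order by order. The weights of first passage from $n$ to $n-1$ satisfy the same equations, as one sees by removing the first step. This proves the first claim. It also shows that $G(i,j)=(\phi_i/\phi_j)G(j,j)$ for $i\geqslant j$.

Define $\chi_n$ by $v_0^{(n)}=\kappa\phi_n\chi_{n+1}$. Since $u_1^{(n)}=\phi_{n+1}/\phi_n$, the entries $p,p-1,\dots,0$ of the second formula in \eqref{tilde} give, in turn,
$$v_j^{(n)}=-\kappa\,xw_{n+j-p}\,\chi_{n+j-p}\,\phi_n\quad(j\geqslant1),\qquad \chi_{n+1}=\chi_n-xw_{n-p}\chi_{n-p}.$$
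Substituting these in $v^{(n)}u^{(n)}=\kappa$, we find that $\gamma_n=\phi_n\chi_n$ satisfies
\begin{equation}\label{gamma}
\gamma_n=1+x\sum_{m=n-p}^nw_m\frac{\phi_{m+p}}{\phi_m}\,\gamma_m .
\end{equation}
This system has a unique solution in power series.

On the other hand, a non-empty closed path at $n$ has a last rise that starts at a level $m\leqslant n$. Necessarily $m+p\geqslant n$, and the rest of the path is a first passage from $m+p$ to $n$. Hence
$$G(n,n)=1+x\sum_{m=n-p}^nG(n,m)\,w_m\frac{\phi_{m+p}}{\phi_n},$$
which is \eqref{gamma} for $G(n,n)$. So $\gamma_n=G(n,n)$, and \eqref{vpaths} follows.
\end{proof}

\begin{thm}\label{thm:rec}
The functions $w_n$ satisfy \eqref{rec}. The coordinates \eqref{coords} are polynomials over $\Z$ in $w_{1-g},\dots,w_g$, $b_1,\dots,b_{k-1}$ and $a$. Consequently, on each leaf, $\cB_{p,k}$ is birationally conjugate to the map defined by \eqref{rec}.
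\end{thm}

\begin{proof}
Lemma \ref{lem:paths} gives $u^{(n)}_pv^{(n)}_p=-\kappa\,xw_nG(n+p,n)$. By \eqref{def2}, the coefficient of $x^k$ in this series is $a$, and this is \eqref{rec}.

Let $m\leqslant k-1$. By Lemma \ref{lem:paths} and \eqref{levels}, $u_{j,m}$ is a sum of monomials $w_{i_1}\cdots w_{i_m}$ with $1\leqslant i_s\leqslant ps$. Likewise, $v_{j,m}$ is a combination over $\Z[b_1,\dots,b_{k-1}]$ of monomials $w_{j-p}w_{i_1}\cdots w_{i_l}$ with
$$l\leqslant m-1,\qquad j-p(l-s+2)\leqslant i_s\leqslant p(s-1).$$
All these indices lie between $1-g$ and $g$. So the $2g$ functions $w_{1-g},\dots,w_g$ generate the function field of each leaf, which has dimension $2g$.
\end{proof}

We record a consequence of \eqref{levels} for later use. In the expressions just found, $w_g$ and $w_{1-g}$ occur only in the respective monomials
\begin{equation}\label{extreme}
w_pw_{2p}\cdots w_g,\qquad w_{1-p}w_{1-2p}\cdots w_{1-g}.
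\end{equation}

\begin{exa}\label{exa:22}
For $p=k=2$, the recurrence \eqref{k2} defines a four-dimensional map, and
$$u_{1,1}=w_1,\qquad u_{2,1}=w_1+w_2,\qquad v_{1,1}=-w_{-1},\qquad v_{2,1}=-w_0 .$$
With $\sigma=b_1+w_{-1}+w_0+w_1+w_2$, the terms of $F$ that are linear in $z$ give the invariants
\begin{align*}
H_{01}&=-(a+w_{-1}w_1)(a+w_0w_2)\,\sigma,\\
H_{11}&=a(w_{-1}+w_2)+w_{-1}w_2(w_0+w_1)-(2a+w_{-1}w_1+w_0w_1+w_0w_2)\,\sigma .
\end{align*}
\end{exa}

\subsection{Hankel determinant solutions and the Laurent property}

Each integer $i\geqslant1$ can be written uniquely as $i=p\,s(i)+j(i)$, with $s(i)\geqslant0$ and $1\leqslant j(i)\leqslant p$. For $n\geqslant1$, let $I_n$ be the set of $i\in\{1,\dots,n\}$ with $i\equiv n$ modulo $N$. We define
\begin{equation}\label{Delta}
\Delta_n=\det\big(u_{j(i),\;s(i)+(l-i)/N}\big)_{i,l\in I_n},
\end{equation}
and put $\Delta_n=1$ for $-p\leqslant n\leqslant0$. The rows with a given value of $j(i)$ form a Hankel matrix in the coefficients of $u_j$. These coefficients are generated by the quadratic recursion \eqref{moments}.

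\begin{thm}\label{thm:hankel}
Each $\Delta_n$ is a polynomial over $\Z$ in the coordinates \eqref{coords}, and $\Delta_n=1$ for $|n|\leqslant p$. For $n\geqslant1$,
$$w_n=\frac{\Delta_{n+p}\,\Delta_{n-p-1}}{\Delta_n\,\Delta_{n-1}} .$$
\end{thm}

\begin{proof}
Polynomiality follows from Lemma \ref{lem:eig}. Let $T$ be the matrix, indexed by the positive integers, whose non-zero entries are $T_{i,i-1}=1$ and $T_{i,i+p}=w_i$. By Lemma \ref{lem:paths}, $u_{j,m}=(T^{Nm+j-1})_{j,1}$. The $(i,l)$ entry in \eqref{Delta} is therefore
$$\big(T^{s(i)+l-1}\big)_{j(i),1}=\sum_q\big(T^{s(i)}\big)_{j(i),q}\,\big(T^{l-1}\big)_{q,1}.$$

Every step of a path lowers the level by $1$ modulo $N$. So the first factor vanishes unless $q\in I_i$, and for $q=i$ it equals
$$h_i=w_{j(i)}w_{j(i)+p}\cdots w_{i-p},$$
where $h_i=1$ for $i\leqslant p$. The second factor vanishes unless $q\in I_l$, and for $q=l$ it equals $1$. The matrix in \eqref{Delta} is thus a product of two triangular matrices, and $\Delta_n=\prod_{i\in I_n}h_i$. Hence $h_n=\Delta_n/\Delta_{n-N}$, and the result follows from $w_n=h_{n+p}/h_n$.
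\end{proof}

This suggests the tau function substitution
\begin{equation}\label{tau}
w_n=\frac{\tau_{n+p}\,\tau_{n-p-1}}{\tau_n\,\tau_{n-1}} .
\end{equation}
It turns \eqref{rec} into a homogeneous recurrence of order $2g+2p+1$, for which we take the $\tau_i$ with $|i|\leqslant g+p$ as initial values.

\begin{thm}\label{thm:laurent}
The recurrence obtained from \eqref{rec} and \eqref{tau} has the Laurent property. More precisely, with $r=\max(p,g-1)$, every $\tau_n$, $n\in\Z$, belongs to the ring
$$\mathcal A=\Z[a,b_1,\dots,b_{k-1}]\big[\tau_i:|i|\leqslant g+p\big]\big[\tau_i^{-1}:|i|\leqslant r\big].$$
\end{thm}

\begin{proof}
We first show that the coordinates \eqref{coords} lie in $\mathcal A$. They are polynomials in $w_{1-g},\dots,w_g$, whose denominators involve only the $\tau_i$ with $|i|\leqslant g$. For $k=2$ we have $r=g$, and nothing more is needed. For $k\geqslant3$ we have $r=g-1$, and the denominators $\tau_g$ and $\tau_{-g}$ arise only from $w_g$ and $w_{1-g}$ respectively. In the monomials \eqref{extreme} they cancel against the numerators of $w_{g-p}$ and $w_{1-g+p}$.

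By Theorem \ref{thm:hankel}, it follows that $\Delta_n\in\mathcal A$ for $n\geqslant-p$. The ratio $\rho_n=\tau_n/\Delta_n$ equals $\tau_n$ for $|n|\leqslant p$, and satisfies $\rho_{n+p}\rho_{n-p-1}=\rho_n\rho_{n-1}$ for $n\geqslant1$. So $\rho_n$ is a Laurent monomial in $\tau_{-p},\dots,\tau_p$, and $\tau_n\in\mathcal A$ for $n\geqslant-p$.

Finally, the reflection $\tau_n\mapsto\tau_{-n}$ preserves $\mathcal A$ and sends $w_n$ to $w_{1-n}$. This is a symmetry of \eqref{rec}, as one sees by reversing the order of $i_1,\dots,i_m$ in $S_m(n)$. The remaining values of $n$ follow.
\end{proof}

For $(p,k)=(1,3)$ there are seven initial values, of which only the middle three appear in denominators. This is the Laurent property of (P.iv) proved in \cite{HRV}.

\section{Discrete integrability}

We now equip $M_{p,k}$ with a Poisson structure, describe the fibers of $\mu$, and show that $\cB_{p,k}$ acts on them by translation.

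\subsection{A Poisson structure in Darboux coordinates}

Define a Poisson structure of rank $2g$ on $M_{p,k}$ by
\begin{equation}\label{pb}
\{u_{j,m},v_{j,k-m}\}=1\qquad(1\leqslant j\leqslant p,\ 1\leqslant m\leqslant k-1),
\end{equation}
all other brackets between the coordinates \eqref{coords} being zero. Its symplectic leaves are the leaves defined above. Up to sign, the symplectic form on a leaf is $\rd\theta$, where
$$\theta=\sum_{j=1}^p\sum_{m=1}^{k-1}v_{j,k-m}\,\rd u_{j,m}=[x^k]\,v\,\rd u .$$

\begin{propn}\label{prp:poisson}
The map $\cB_{p,k}$ is Poisson. On each leaf,
$$\cB_{p,k}^*\theta-\theta=-\rd\big([x^k]\,b\log u_1+a\log w\big).$$
\end{propn}

\begin{proof}
We use $\tilde u=\mma^{-1}u/u_1$, $\tilde v=u_1v\mma$ and $\rd\mma=-x\,\rd w\,E_{0p}$, together with $\tilde v_p=-wxu_1v_0$. These give
$$\tilde v\,\rd\tilde u=v\,\rd u-\kappa\,\rd\log u_1-v\,(\rd\mma)\,\mma^{-1}u
=v\,\rd u-\kappa\,\rd\log u_1-\tilde u_p\tilde v_p\,\frac{\rd w}{w}.$$
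Now take the coefficient of $x^k$. Since $x$ divides $\log u_1$, we may replace $\kappa$ by $b$, which is constant on the leaf. Also $[x^k]\,\tilde u_p\tilde v_p=a$, by \eqref{def2}.
\end{proof}

To compute Hamiltonian vector fields we use the pairing $\langle A,B\rangle=[x^0]\tr AB$, which couples terms of opposite grades.

\begin{lem}\label{lem:ham}
Let $H$ be a polynomial function on a leaf. Suppose that, at a given point, $\rd H=\langle B,\rd Y\rangle$ for a matrix $B$ over $\C((x))$ that commutes with $Y$. Put $A=B_{>0}+D$, where $D$ is the constant diagonal matrix such that $A(0)\one=0$, and put $\lambda=(Au)_0$. Then the vector field $\{\cdot,H\}$ at this point is given, in the coordinates \eqref{coords}, by
\begin{equation}\label{vf}
\dot u=Au-\lambda u,\qquad \dot v=-vA+\lambda v ,
\end{equation}
and it satisfies $\dot Y=[A,Y]$.
\end{lem}

\begin{proof}
The top row of $A(0)$ vanishes. Hence $\lambda(0)=0$, and \eqref{vf} preserves the conditions on $u_0$, $u(0)$ and $v(0)$. Under \eqref{vf}, the derivative of $x^{-k}uv=Y+aI-R$ is $[A,Y]-[A,R]$. Here $[A,R]\in\fn$, while $[A,Y]=[D-B_{\leqslant0},Y]$ has only terms of negative grade. Comparing with \eqref{def2}, we see that \eqref{vf} defines a tangent vector to the leaf, with $\dot Y=[A,Y]$.

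On the leaf, $\rd Y=(x^{-k}\rd(uv))_{<0}$, and the part of $x^{-k}\rd(uv)$ of grade zero vanishes. Therefore
\begin{align*}
\rd H=\langle A,x^{-k}\rd(uv)\rangle&=[x^k]\big(\rd v\,Au+vA\,\rd u\big)\\
&=[x^k]\big(\rd v\,\dot u-\dot v\,\rd u\big)+[x^k]\,\lambda\,\rd(vu).
\end{align*}
The last term vanishes by \eqref{vu}. What is left says that $\dot u_{j,m}=\partial H/\partial v_{j,k-m}$ and $\dot v_{j,k-m}=-\partial H/\partial u_{j,m}$.
\end{proof}

\begin{propn}\label{prp:inv}
The components of $\mu$ are in involution.
\end{propn}

\begin{proof}
The functions $a$ and $b_j$ are Casimirs. Since $\rd F=-\tr\big(\adj(yI-Y)\,\rd Y\big)$, Lemma \ref{lem:ham} applies to $H_{ij}$ with
\begin{equation}\label{Bij}
B=-x^j\,[y^i]\adj(yI-Y).
\end{equation}
The resulting vector field is of Lax form, so it preserves $F$.
\end{proof}

\subsection{The fibers of the momentum map}

For $F\in\cF$, let $\Gamma=\Gamma_F$ be the curve $F=0$ in $\Pro^1\times\Pro^1$. It has bidegree $(k,N)$, and so its arithmetic genus is $(k-1)(N-1)=g$. By \eqref{F}, it meets the lines $x=0$, $x=\infty$ and $y=\infty$ only at the three points
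$$P:(x,y)=(0,\infty),\qquad Q:(x,y)=(0,-a),\qquad \infty:(x,y)=(\infty,0).$$
It is always smooth at $P$, where $x$ is a local parameter and $x^ky$ takes the value $1$.

Let $\cF^\circ$ be the open set of those $F$ for which $\Gamma$ is also smooth at $Q$ and at $\infty$. Smoothness at $\infty$ means that $H_{01}\neq0$, and in that case $F$ is irreducible, by Eisenstein's criterion at $z=0$. So for $F\in\cF^\circ$ the curve $\Gamma$ is integral, and the divisor of $x$ is
\begin{equation}\label{divx}
(x)=P+pQ-N\infty .
\end{equation}

For any fixed $a$ and $b$, the generic curve is smooth. Indeed, Bertini's theorem applies away from the three points, and the curve is smooth at $Q$ as soon as the coefficient of $z^{k-1}$ in $F$ is non-zero at $y=-a$. If $p\geqslant2$ and $k\geqslant3$, the canonical bundle $\cO(k-2,N-2)|_\Gamma$ of a smooth $\Gamma$ is very ample, so $\Gamma$ is not hyperelliptic.

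For $F\in\cF^\circ$, let $\bar J_F$ be the compactified Jacobian of $\Gamma$, which parametrizes the torsion-free sheaves $\xi$ of rank one with $\chi(\xi)=0$. When $\Gamma$ is smooth, this is its Jacobian. We use two standard results about a flat projective family of integral curves with a section in the smooth locus:
\begin{enumerate}
\item[(1)] The compactified Jacobians form a projective family, which carries a universal sheaf \cite{AK}.
\item[(2)] If the curves lie on a smooth surface, this family is flat, with integral fibers whose dimension is the arithmetic genus \cite{AIK}.
\end{enumerate}
Thus the $\bar J_F$ form an integral variety $\bar{\mathcal J}$, projective over $\cF^\circ$. We put
$$\delta=Q-\infty,\qquad \xi_j=\xi(j\delta),\qquad \Theta_j=\{\xi: h^0(\xi_j)\neq0\}.$$
The $\Theta_j$ are translates of the theta divisor, and a general line bundle in $\bar J_F$ lies on none of them. Let $\cU\subset\bar{\mathcal J}$ be the complement of $\Theta_0\cup\dots\cup\Theta_{2p}$.

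\begin{propn}\label{prp:fibers}
There is an isomorphism $\cU\cong\mu^{-1}(\cF^\circ)$ over $\cF^\circ$. In particular, for every $F\in\cF^\circ$ the fiber of $\mu$ is reduced and irreducible of dimension $g$, and
$$\mu^{-1}(F)\cong\bar J_F\setminus(\Theta_0\cup\Theta_1\cup\dots\cup\Theta_{2p}).$$
\end{propn}

\begin{proof}
The completion of $\cO_\Gamma$ over $x=0$ is the product of the completed local rings at $P$ and $Q$. Let $\epsilon$ be its idempotent that equals $1$ at $P$ and $0$ at $Q$. This ring is generated over $\C[[x]]$ by $\epsilon$ and $(y+a)(1-\epsilon)$, while over $x\neq0$ the algebra $x_*\cO_\Gamma$ is generated by $y$. We write $\mathfrak m$ for the maximal ideal at a point.

\emph{From sheaves to matrices.} Let $\xi\in\cU$ and put $\cE=\xi(pQ+\infty)$. For $0\leqslant j\leqslant p$, the sheaf
$$\xi_j(\infty)=\cE\big(-j\infty-(p-j)Q\big)$$
has $\chi=1$. Since $h^0(\xi_j)=0$, it has a non-zero section $\psi_j$, unique up to scale. Twisting this sheaf by $-\infty$, $-Q$ or $-P$ gives $\xi_j$, $\xi_{j-1}$ or $\xi_{j+p}$ respectively, where the last case uses \eqref{divx}. Hence, after rescaling, the $\psi_j$ satisfy the following conditions as sections of $\cE$:
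\begin{equation}\label{orders}
\begin{gathered}
\ord_\infty\psi_j=j,\qquad \psi_j(P)=\psi_0(P)\neq0,\\
\ord_Q\psi_0\geqslant p,\qquad \ord_Q\psi_j=p-j\quad(j\geqslant1).
\end{gathered}
\end{equation}

The sheaf $\cE(-N\infty)=\xi_p$ has no cohomology, so $x_*\cE$ is a trivial bundle of rank $N$ on $\Pro^1$. The $\psi_j$ have distinct orders at $\infty$, so they form a basis of it. Let $\psi$ be the column of the $\psi_j$, and define $Y$ by $y\psi=Y\psi$. Then $\lax=x^kY$ is a polynomial in $x$, and $Y$ is a polynomial in $z$. The constant term of $Y$ is strictly upper triangular, because $y$ vanishes at $\infty$. So all terms of $\lax$ have grade less than $Nk$.

Over $x=0$ we have
$$\cE/x\cE=\cE_P/\mathfrak m\cE_P\oplus\cE_Q/\mathfrak m^p\cE_Q .$$
By \eqref{orders}, $\psi_0$ spans the first summand. The $\psi_j-\psi_0$ with $j\geqslant1$ form a basis of the second, with orders $p-j$. Hence the matrix of $\epsilon$, which has rank one, equals $\one e$ at $x=0$, and the matrix $R$ of $(y+a)(1-\epsilon)$ lies in $\fn$. Now
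$$x^k(y+a)=\kappa\,\epsilon+x^k(y+a)(1-\epsilon)$$
for some $\kappa\in1+x\C[[x]]$. In matrix form this is \eqref{def}, so $\lax\in M_{p,k}$. Since $F$ is irreducible and $F(z,Y)=0$, we have $\mu(\lax)=F$.

\emph{From matrices to sheaves.} Let $\mu(\lax)=F\in\cF^\circ$. Over the function field $\C(\Gamma)$, the equation $Y\psi=y\psi$ has a non-zero solution, unique up to scale. The span of its entries over $\C(x)$ is stable under $y$, so these entries form a basis of $\C(\Gamma)$. In this basis the matrix $Y$ of $y$ is regular for $x\neq0$. The matrices of $\epsilon$ and $(y+a)(1-\epsilon)$ are $\Pi$ and $R$, by Lemma \ref{lem:eig}, and these are regular at $x=0$. Therefore $\bigoplus_j\cO_{\Pro^1}\psi_j$ is a module over $x_*\cO_\Gamma$. It equals $x_*\cE$ for a torsion-free sheaf $\cE$ of rank one, with $\chi(\cE)=N$, whose global sections are spanned by the $\psi_j$.

We check \eqref{orders}. The module $\cE_\infty/\mathfrak m^N\cE_\infty$ has exactly one submodule of each length. The span of $\psi_j,\dots,\psi_p$ is a submodule, because $Y$ is strictly upper triangular at $z=0$. This gives the orders at $\infty$. Next, $\Pi(0)=\one e$ says that $\psi_0$ spans the summand at $P$ and that the $\psi_j-\psi_0$ lie in the summand at $Q$. As $R\in\fn$, the span of $\psi_1-\psi_0,\dots,\psi_j-\psi_0$ is a submodule of length $j$. This gives the orders at $Q$.

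Put $\xi=\cE(-pQ-\infty)$. By \eqref{orders}, for $0\leqslant j\leqslant p$ the space $H^0(\xi_j(\infty))$ is spanned by $\psi_j$. As a section of $\xi_j(\infty)$, this vanishes neither at $\infty$ nor at $P$. Hence $h^0(\xi_j)=h^0(\xi_{j+p})=0$, that is, $\xi\in\cU$.

\emph{The isomorphism.} In both constructions $\psi$ is an eigenvector of $Y$ whose entries generate $\cE$, so the constructions are inverse to each other. By cohomology and base change, the spaces $H^0(\xi_j(\infty))$ form line bundles on $\cU$, and $\xi\mapsto\lax$ is a morphism. It is a bijection from an integral variety onto the smooth variety $\mu^{-1}(\cF^\circ)$, so it is an isomorphism by Zariski's main theorem.
\end{proof}

\subsection{Discrete Liouville and algebraic integrability}

We can now prove the main result.

\begin{thm}\label{thm:main}
For all $p\geqslant1$ and $k\geqslant2$, the Bogoyavlensky map $\cB_{p,k}$ is a discrete a.c.i.\ system on $M_{p,k}$, and on each of its leaves. Under the isomorphism of Proposition \ref{prp:fibers}, it is the restriction of the automorphism
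$$\xi\mapsto\xi(Q-\infty)$$
of $\bar{\mathcal J}$. In particular, \eqref{rec} is Liouville integrable for all values of its parameters.
\end{thm}

\begin{proof}
The map is Poisson by Proposition \ref{prp:poisson}. The $g+k$ components of $\mu$ are invariants in involution, by Propositions \ref{prp:char} and \ref{prp:inv}. By Proposition \ref{prp:fibers}, the image of $\mu$ contains $\cF^\circ$. So these invariants are independent, and the $g$ functions $H_{ij}$ are independent on each leaf. For any $a$ and $b$ the generic curve is smooth, and the corresponding fiber is an affine part of its Jacobian. It remains to identify the map.

Let $\xi\in\cU$ correspond to $\lax$, with $\cE$ and $\psi$ as in \eqref{orders}. The rational section $\psi'=(\psi_1-\psi_0)/x$ of $\cE$ is non-zero and regular at $P$. Its order is at least $-1$ at $Q$ and at least $N$ at $\infty$. It is therefore a section of $\xi_{p+1}(\infty)$, and it spans the space of such sections, since $h^0(\xi_{p+1})=0$.

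Near $P$ we have $\psi/\psi_0=u$, so $\psi'(P)=w\,\psi_0(P)$. As $\xi_{p+1}(\infty-P)\cong\xi_{2p+1}$, it follows that $w\neq0$ exactly when $\xi\notin\Theta_{2p+1}$, that is, when $\xi(\delta)\in\cU$. In that case the normalized basis attached to $\xi(\delta)$ is
$$(\psi_1,\dots,\psi_p,\psi'/w)^T=\mma^{-1}\psi .$$
In this basis $x^ky$ has the matrix $\mma^{-1}\lax\mma=\tilde\lax$, as required. The last statement follows from Theorem \ref{thm:rec}.
\end{proof}

\begin{exa}
For $p=1$ and smooth $\Gamma$, we recover the three translates of the theta divisor and the translation vector found in \cite{HRV}. The map of Example \ref{exa:22} is a translation on a genus $2$ Jacobian, from which five theta curves are removed. The first non-hyperelliptic case is $(p,k)=(2,3)$. Here \eqref{rec} has order $8$, and $\Gamma$ is a canonical curve of genus $4$ on a smooth quadric.
\end{exa}

\begin{remark}
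Let $X$ be any compact Riemann surface carrying a function $x$ with divisor \eqref{divx}, for three distinct points $P,Q,\infty$. Choose a function $y$ whose only pole is at $P$, of some order $k\geqslant2$. Normalize it so that $y(\infty)=0$ and $x^ky$ equals $1$ at $P$, and put $a=-y(Q)$. The construction of $\lax\in M_{p,k}$ from $\xi$, and the computation of $\tilde\lax$ above, use only these data. So for every such $X$, each generic orbit of the translation by $Q-\infty$ gives an orbit of some $\cB_{p,k}$.
\end{remark}

\section{Continuous flows and the infinite Bogoyavlensky lattice}

The Hamiltonian flows of the invariants commute with $\cB_{p,k}$. We show that they are linear on the Jacobians, and that one of them is the lattice \eqref{bog}.

\begin{propn}\label{prp:linear}
If $\Gamma_F$ is smooth, then the Hamiltonian vector field of each $H_{ij}$ restricts on $\mu^{-1}(F)$ to a translation-invariant vector field of the Jacobian.
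\end{propn}

\begin{proof}
By the Cayley--Hamilton theorem, the matrix $B$ in \eqref{Bij} is a polynomial in $x^{\pm1}$ and $Y$ whose coefficients depend only on $F$. So $B\psi=\beta\psi$, where $\beta$ is a function on $\Gamma\setminus\{P,Q,\infty\}$ that depends only on $F$.

Along an integral curve we have $\dot Y=[A,Y]=[A-B,Y]$. Here $A$ is a polynomial in $x$, and $A-B=D-B_{\leqslant0}$ is a polynomial in $z$. Solve
$$\dot W_+=AW_+,\qquad \dot W_-=(A-B)W_-,\qquad W_\pm|_{t=0}=I .$$
Then $W_+$ is holomorphic and invertible for $x\neq\infty$, the same holds for $W_-$ for $x\neq0$, and $Y(t)=W_\pm Y(0)W_\pm^{-1}$.

Let $\cE$ and $\psi$ belong to $Y(0)$. Both $W_+\psi$ and $W_-\psi$ are eigenvectors of $Y(t)$. Their entries generate $\cE$ over $\Gamma\setminus\{\infty\}$ and over $\Gamma\setminus\{P,Q\}$ respectively. Moreover $W_+\psi=\exp(t\beta)\,W_-\psi$, because both sides solve the same linear differential equation with the same initial value. So the line bundle of $Y(t)$ is $\cE$ tensored with the line bundle whose transition function is $\exp(t\beta)$. The latter form a one-parameter subgroup that does not depend on $\cE$.
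\end{proof}

By Hensel's lemma, $h=[x^{k+1}]\,\eta$ is a polynomial in the components of $\mu$. So Proposition \ref{prp:linear} applies to its flow as well.

\begin{thm}\label{thm:bog}
Under the Hamiltonian flow of $h$, the functions $w_n$ satisfy the Bogoyavlensky lattice \eqref{bog} for all $n\in\Z$. A generic point of any fiber with smooth spectral curve gives a solution $\big(w_n(t)\big)_{n\in\Z}$ that is meromorphic for all $t\in\C$.
\end{thm}

\begin{proof}
The flow commutes with $\cB_{p,k}$, so it is enough to compute $\dot w_1$, where $w_1=u_{1,1}$. From $\rd\eta=\tr(\Pi\,\rd\lax)$ we see that Lemma \ref{lem:ham} applies with $B=\Pi/x$. We have $Bu=u/x$, and $B_{\leqslant0}$ is the sum of $\one e/x$ and the upper triangular part of $[x]\Pi$, diagonal included. For $i<j$, the $(i,j)$ entry of $[x]\Pi$ is $v_{j,1}$. So \eqref{vf} reads
$$\dot u_i=-\frac1x-\sum_{j>i}v_{j,1}u_j+(d_i+\lambda')u_i ,$$
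where the $d_i$ do not depend on $x$ and the series $\lambda'$ does not depend on $i$. Eliminating $\lambda'$ by means of $\dot u_0=0$ gives
$$\dot u_1=\frac{u_1-1}{x}+u_1\sum_{j\geqslant1}v_{j,1}u_j-\sum_{j\geqslant2}v_{j,1}u_j+(d_1-d_0)u_1 .$$
The constant term must vanish, so $d_1-d_0=-u_{1,1}-v_{1,1}$. The coefficient of $x$ is then
$$\dot u_{1,1}=u_{1,2}-u_{1,1}^2+u_{1,1}\sum_{j=1}^pv_{j,1}.$$
By Lemma \ref{lem:paths}, $u_{1,2}=w_1(w_1+\dots+w_{p+1})$ and $v_{j,1}=-w_{j-p}$. This gives \eqref{bog} for $n=1$.

Each $w_n$ is a rational function on the Jacobian, and the flow is linear there. So $w_n(t)$ is meromorphic for all $n$, provided that the initial point avoids the countably many divisors $\Theta_j$, $j\in\Z$.
\end{proof}

\section{Conclusions and outlook}

The Volterra maps belong to a family indexed by $p$ and $k$. Algebraic integrability, the determinant formulae and the Laurent property hold throughout this family, and none of them depends on the spectral curve being hyperelliptic.

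Two parts of the picture are left open. First, \cite{HRV} gives a $(g+1)$-dimensional space of compatible Poisson brackets for $\cV_g$, whereas we have constructed only the bracket \eqref{pb}. It is natural to look for a second one, related to the quadratic bracket of the lattice \eqref{bog}. Second, we have not described the fibers over $\cF\setminus\cF^\circ$, where the spectral curve is singular at $Q$ or at $\infty$ and may be reducible.

One could also replace the rank one matrix $uv$ in \eqref{def} by a matrix of higher rank. We expect this to lead to matrix continued fractions, and to integrable maps attached to the more general lattices of Bogoyavlensky.

\end{document}
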